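\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bI}{\mathbb{I}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[A separating curve for growing random words]{A separating curve for growing random words: a short proof of the Choi--Evans theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Evans studied the Markov chain that grows a word by repeatedly inserting an $a$ and a $b$ at random. They put its Doob--Martin boundary in bijection with the ergodic exchangeable random total orders on $\{a_1,b_1,a_2,b_2,\ldots\}$, and with the pairs of probability measures on $[0,1]$ whose average is Lebesgue measure. We give a short proof of their theorem, including the convergence criterion and the extremality of all boundary points. An exchangeable order ranks the $a$'s and the $b$'s by two independent sequences of uniform random variables, and a single curve in the unit square, independent of these sequences, decides which $a$'s precede which $b$'s. One explicit sign test for this curve gives both the classification of orders and the boundary. The only probabilistic limit theorem used is the strong law of large numbers.
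\end{abstract}

\maketitle

\section{Introduction}

Lay out $n$ red cards and $n$ black cards in a row, the cards of each color being numbered $1,\ldots,n$. The layout is described by three things: the order of the red cards among themselves, the order of the black cards among themselves, and the word formed by the colors. If the layout is random, and its distribution is unaffected by renumbering the cards of either color, then the two orders are uniform and all three things are independent. We show that this remains true for an infinite deck, with the word replaced by a curve, and that a theorem of Choi and Evans \cite{CE} follows quickly.

Their theorem concerns the Markov chain $(U_n)_{n\ge0}$ that starts at the empty word and at each step inserts first an $a$ and then a $b$, each into a uniformly chosen gap of the current word (the two ends count as gaps). Call a pair $(\mu,\nu)$ of probability measures on $[0,1]$ \emph{canonical} if $\frac12(\mu+\nu)$ is Lebesgue measure $\lambda$. Such a pair generates a random total order on $\{a_1,b_1,a_2,b_2,\ldots\}$: independently, put each $a_i$ at a point drawn from $\mu$ and each $b_j$ at a point drawn from $\nu$.

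The theorem says that this is a bijection from canonical pairs to distributions of ergodic exchangeable orders. It says further that the same pairs parametrize the Doob--Martin boundary of the chain, that every boundary point is extremal, and that a sequence of words converges to the point $(\mu,\nu)$ exactly when the rescaled positions of its $a$'s and $b$'s have limiting distributions $\mu$ and $\nu$. The full statements are Theorems~\ref{T:orders} and~\ref{T:boundary}.

Here is the idea. In any exchangeable order, the rank of $a_i$ among the $a$'s and the rank of $b_j$ among the $b$'s have normalized limits $S_i$ and $T_j$, which are i.i.d.\ uniform. We find a random distribution function $\Phi$, independent of them, such that almost surely
\[
a_i\prec b_j\quad\Longleftrightarrow\quad S_i<\Phi\Bigl(\frac{S_i+T_j}{2}\Bigr).
\]
With weak inequalities, this test is valid for every finite word, so it passes to the limit. Passing to the limit along the initial pieces of an order classifies the orders. Doing so along a given sequence of words identifies the boundary. No ergodicity is assumed, so the decomposition into ergodic orders comes out at the same time.

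The proof in \cite{CE} constructs a metric from the order and uses de Finetti's theorem several times, together with the Hewitt--Savage law. For the link between ergodicity and tail triviality, and for the extremality of boundary points, it refers to arguments in \cite{EGW,EW}. Gerstenberg \cite{G1} treats the variant in which letters from a general alphabet are erased one at a time, using de Finetti's theorem and Wasserstein estimates. For that variant over two letters, the convergence criterion also appears in H\`an, Kiwi and Pavez-Sign\'e \cite{HKP} and, with a very short argument by moments, in Kenyon \cite[Theorem~2.1]{K}; those arguments do not classify exchangeable orders. The proof below uses no form of de Finetti's theorem, no zero--one law, no martingales and no Martin or Choquet representation theorem.

Several of our ingredients have precedents. The recovery of uniform variables from an exchangeable order is folklore. The plan of obtaining an almost sure representation from these variables and an independent limit shape, without de Finetti's theorem, is used by Gerstenberg \cite{G2} for interval systems, and this is the work closest to ours in method. The relation $a_i\prec b_j$ is a bipartite threshold graph, and Diaconis, Holmes and Janson \cite[Theorem~5.1]{DHJ} describe the limits of such graphs by increasing subsets of the square. Locating a lattice path by its intersections with antidiagonals is a standard device in parallel merging \cite{O}. Our contribution is to turn that device into the test above, which reduces all the analysis in the problem to the elementary Lemma~\ref{L:test}.

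\section{Background on the Doob--Martin compactification}\label{S:background}

We need only definitions from the theory of \cite{D}. Let $\bW_n$ be the set of words made of $n$ letters $a$ and $n$ letters $b$, let $\bW=\bigcup_{n\ge0}\bW_n$, and write $N(w)=n$ for $w\in\bW_n$. The \emph{Doob--Martin kernel} is
\[
K(v,w):=\frac{\bP\{U_n=w\mid U_m=v\}}{\bP\{U_n=w\}},\qquad v\in\bW_m,\ w\in\bW_n,\ m\le n,
\]
with $K(v,w):=0$ if $m>n$. Identify $w$ with the function $K(\cdot,w)$. The \emph{compactification} is the closure of $\bW$ under pointwise convergence, and the \emph{boundary} is the set of added points. These are exactly the limits of convergent sequences $(y_k)$ with $N(y_k)\to\infty$. Indeed, each $\bW_n$ is finite, and such a limit cannot be a word because it satisfies $\sum_{v\in\bW_m}\bP\{U_m=v\}K(v,\cdot)=1$ for every $m$.

An \emph{infinite bridge} is a Markov chain $(U_n^\infty)_{n\ge0}$ with $U_n^\infty\in\bW_n$ and the same backward transition probabilities as $(U_n)$. Its law is determined by its one-dimensional distributions. Write these as
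\[
\bP\{U_m^\infty=v\}=h(v)\,\bP\{U_m=v\}.
\]
Their consistency under the backward transitions says precisely that $h$ is harmonic for $(U_n)$. So laws of infinite bridges are in affine bijection with nonnegative harmonic functions $h$ such that $h(\emptyset)=1$. \emph{Extremal} always means extreme in the convex set concerned.

\section{Infinite bridges and exchangeable random total orders}

Put $\bI_n:=\{a_1,b_1,\ldots,a_n,b_n\}$ and $\bI:=\bigcup_n\bI_n$. The set of total orders on $\bI$ carries the $\sigma$-field generated by the pairwise comparisons.

\begin{defn}
A \emph{relabeling} applies one finite permutation to the indices of the $a$'s and another to the indices of the $b$'s. A random total order $\prec$ on $\bI$ is \emph{exchangeable} if relabelings preserve its law. An event is \emph{invariant} if all relabelings fix it. An exchangeable order is \emph{ergodic} if every invariant event has probability $0$ or $1$.
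\end{defn}

A total order on $\bI_n$ is a word in $\bW_n$ together with one of its $(n!)^2$ \emph{labelings} by indices. Let $U_n^\prec$ be the word obtained in this way from the restriction of $\prec$ to $\bI_n$. Relabelings of $\bI_n$ fix $U_n^\prec,U_{n+1}^\prec,\ldots$, so every tail event of $(U_n^\prec)$ is invariant.

For $v\in\bW_m$ and $w\in\bW_n$ with $m\le n$, let $p(v,w)$ be the probability that $m$ letters $a$ and $m$ letters $b$, chosen uniformly without replacement from $w$ and read from left to right, spell $v$. The next lemma is the dictionary of \cite[Sections~3--5]{CE}; we include a proof.

\begin{lem}\label{L:dictionary}
The map sending $\prec$ to $(U_n^\prec)$ induces an affine bijection from laws of exchangeable orders to laws of infinite bridges. The word $U_m$ is uniform on $\bW_m$, and
\begin{equation}\label{E:kernel}
K(v,w)=\binom{2m}{m}\,p(v,w),\qquad v\in\bW_m,\ N(w)\ge m.
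\end{equation}
\end{lem}

\begin{proof}
Let $\prec$ be exchangeable. Relabelings of $\bI_n$ permute the labelings of $U_n^\prec$ transitively, so the labeling is uniform given $U_n^\prec,U_{n+1}^\prec,\ldots$. Hence the laws of the words $U_n^\prec$ determine the law of $\prec$, and $(U_n^\prec)$ is a Markov chain with backward transition probabilities $p$.

The chain $(U_n)$ is of this form: if the letters inserted at step $n$ are called $a_n$ and $b_n$, all orders of $\bI_n$ are equally likely. Thus $U_m$ is uniform, Bayes' rule gives \eqref{E:kernel}, and every $(U_n^\prec)$ is an infinite bridge.

Conversely, given an infinite bridge, label $U_n^\infty$ uniformly. Deleting $a_n$ and $b_n$ leaves a uniformly labeled word distributed as $U_{n-1}^\infty$. Kolmogorov's extension theorem therefore gives an exchangeable order with these restrictions.
\end{proof}

\section{Characterization of exchangeable random total orders}

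\begin{defn}
Given diffuse probability measures $\zeta,\eta$ on $\bR$, take independent variables $X_1,X_2,\ldots$ with law $\zeta$ and $Y_1,Y_2,\ldots$ with law $\eta$. Order $\bI$ by placing $a_i$ at $X_i$ and $b_j$ at $Y_j$. This order is exchangeable, and we write $\bQ_{\zeta,\eta}$ for its law.
\end{defn}

Let $\cF$ be the set of functions $F$ on $[0,1]$ such that $F(0)=0$, $F(1)=1$, and both $F$ and
\[
F^*(x):=2x-F(x)
\]
are nondecreasing. These functions are $2$-Lipschitz, so $\cF$ is compact under uniform convergence, which coincides on $\cF$ with pointwise convergence. The pairs $(F,F^*)$ are exactly the distribution functions of canonical pairs $(\mu,\nu)$. In particular, canonical pairs are diffuse, and we write $\bQ_F:=\bQ_{\mu,\nu}$.

A word $w\in\bW_n$, $n\ge1$, defines $F_w\in\cF$ by linear interpolation of the values
\[
F_w\Bigl(\frac{\ell}{2n}\Bigr):=\frac1n\,\#\{\text{letters $a$ among the first $\ell$ letters of $w$}\}.
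\]
Then $F_w^*$ counts the letters $b$ in the same way.

For $F\in\cF$ and $(s,t)\in[0,1]^2$ put
\[
D_F(s,t):=F\Bigl(\frac{s+t}{2}\Bigr)-s.
\]
This is jointly continuous in $(F,s,t)$. Its sign tells on which side of the curve $x\mapsto(F(x),F^*(x))$ the point $(s,t)$ lies.

\begin{lem}\label{L:test}
Let $F,G\in\cF$.
\begin{enumerate}
\item[(i)] $D_F(F(x),F^*(y))$ is $\ge0$ if $x\le y$, and is $\le0$ if $x\ge y$.
\item[(ii)] The zero set of $D_F$ is Lebesgue null.
\item[(iii)] If $D_FD_G\ge0$ on a dense subset of $[0,1]^2$, then $F=G$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The quantity equals $F\bigl(x+\frac12(F^*(y)-F^*(x))\bigr)-F(x)$, and $F$ and $F^*$ are nondecreasing.

(ii) Each line $s+t=2z$ contains only one zero, the point with $s=F(z)$. Apply Fubini's theorem.

(iii) By continuity, $D_FD_G\ge0$ everywhere. At the midpoint of $(F(z),F^*(z))$ and $(G(z),G^*(z))$ the product is $-\frac14(F(z)-G(z))^2$.
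\end{proof}

For a total order on $\bI_n$ and $i,j\le n$, define the \emph{ranks}
\[
S_i^n:=\frac1n\#\{k\le n:a_k\preceq a_i\},\qquad
T_j^n:=\frac1n\#\{k\le n:b_k\preceq b_j\}.
\]
If the order is a labeling of $w$ that has $a_i$ and $b_j$ in positions $2nx$ and $2ny$, then $S_i^n=F_w(x)$ and $T_j^n=F_w^*(y)$. So Lemma~\ref{L:test}(i) gives
\begin{equation}\label{E:finite}
D_{F_w}(S_i^n,T_j^n)\
\begin{cases}
\ge0&\text{if $a_i$ precedes $b_j$},\\
\le0&\text{if $b_j$ precedes $a_i$}.
\end{cases}
\end{equation}

\begin{lem}\label{L:ranks}
For an exchangeable order, the limits $S_i:=\lim_nS_i^n$ and $T_j:=\lim_nT_j^n$ exist almost surely. The variables $S_1,T_1,S_2,T_2,\ldots$ are i.i.d.\ uniform on $[0,1]$, and almost surely
\begin{equation}\label{E:same}
a_i\prec a_k\iff S_i<S_k,\qquad b_j\prec b_\ell\iff T_j<T_\ell.
\end{equation}
Moreover, the family $(S,T)$ of these variables is independent of the invariant $\sigma$-field.
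\end{lem}

\begin{proof}
By exchangeability, the orders induced on $\{a_1,\ldots,a_n\}$ and $\{b_1,\ldots,b_n\}$ are uniform and independent. Hence the joint law of the order on the $a$'s and the order on the $b$'s is the same for all exchangeable orders. All claims but the last depend only on this law. They hold for $\bQ_{\lambda,\lambda}$, where the strong law of large numbers gives $S_i=X_i$ and $T_j=Y_j$.

Conditioning on an invariant event of positive probability gives another exchangeable order, so it does not change the law of $(S,T)$. This is the last claim.
\end{proof}

\begin{prop}\label{P:curve}
For an exchangeable order, $F_{U_n^\prec}$ converges almost surely to a random $\Phi\in\cF$ that is independent of $(S,T)$. Almost surely, for all $i,j$,
\begin{equation}\label{E:mixed}
D_\Phi(S_i,T_j)\ne0,\qquad\text{and}\qquad a_i\prec b_j\iff D_\Phi(S_i,T_j)>0.
\end{equation}
If the order has law $\bQ_F$, then $\Phi=F$ almost surely. In general, its conditional law given $\Phi$ is $\bQ_\Phi$.
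\end{prop}

\begin{proof}
Say that $F\in\cF$ \emph{separates} the order if $D_F(S_i,T_j)\ge0$ whenever $a_i\prec b_j$, and $D_F(S_i,T_j)\le0$ whenever $b_j\prec a_i$. Almost surely the points $(S_i,T_j)$, $i,j\ge1$, are dense in the square, and then at most one $F$ separates, by Lemma~\ref{L:test}(iii). By \eqref{E:finite}, every subsequential limit of $(F_{U_n^\prec})$ separates. Since $\cF$ is compact, the sequence converges almost surely, and its limit $\Phi$ is the unique separating function.

Set $\Phi$ equal to the identity function where the limit fails to exist. Then $\Phi$ is measurable with respect to the tail of $(U_n^\prec)$, so it is independent of $(S,T)$ by Lemma~\ref{L:ranks}. Lemma~\ref{L:test}(ii) now shows that almost surely no $D_\Phi(S_i,T_j)$ vanishes, and \eqref{E:mixed} follows.

For the order built from $X_i,Y_j$ with distribution functions $F,F^*$, the strong law gives $S_i=F(X_i)$ and $T_j=F^*(Y_j)$. So $F$ separates, by Lemma~\ref{L:test}(i), and $\Phi=F$. Thus the rules \eqref{E:same} and \eqref{E:mixed}, applied to a fixed $F$ and to i.i.d.\ uniform variables, produce the law $\bQ_F$. A general exchangeable order is given by the same rules with $\Phi$ independent of $(S,T)$, so its conditional law is $\bQ_\Phi$.
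\end{proof}

\begin{thm}[Choi--Evans]\label{T:orders}
For an exchangeable order $\prec$ the following are equivalent:
\begin{enumerate}
\item[(a)] it is ergodic;
\item[(b)] the tail $\sigma$-field of $(U_n^\prec)$ is almost surely trivial;
\item[(c)] its law is $\bQ_{\mu,\nu}$ for a canonical pair $(\mu,\nu)$;
\item[(d)] its law is extremal among the laws of exchangeable orders.
\end{enumerate}
The pair in \textup{(c)} is unique, and it is determined by the moments
\begin{align*}
\int x^n\,\mu(dx)&=2^{-n}\sum_c\bP\{c_1\prec a_{n+1},\ldots,c_n\prec a_{n+1}\},\\
\int y^n\,\nu(dy)&=2^{-n}\sum_c\bP\{c_1\prec b_{n+1},\ldots,c_n\prec b_{n+1}\},
\end{align*}
where $c$ ranges over $\prod_{k=1}^n\{a_k,b_k\}$. For any diffuse $\zeta,\eta$ on $\bR$, the law $\bQ_{\zeta,\eta}$ is ergodic, and its canonical pair consists of the images of $\zeta$ and $\eta$ under $H(z):=\frac12(\zeta+\eta)((-\infty,z])$.
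\end{thm}

\begin{proof}
Tail events are invariant, so (a) implies (b). Under (b), $\Phi$ is almost surely constant, and Proposition~\ref{P:curve} gives (c). If $\bQ_F$ is a mixture of two exchangeable laws with positive weights, then $\Phi=F$ almost surely under each of them, so each is $\bQ_F$. Thus (c) implies (d). If an invariant event has probability strictly between $0$ and $1$, conditioning on it and on its complement writes the law as a mixture of two different exchangeable laws. Thus (d) implies (a). The pair is unique because $\Phi=F$ under $\bQ_F$.

Given $X_{n+1}=x$, the events $\{c_k\prec a_{n+1}\}$, $k\le n$, are independent, with probability $F(x)$ if $c_k=a_k$ and $F^*(x)$ if $c_k=b_k$. Summing over $c$ gives $(F(x)+F^*(x))^n=(2x)^n$. This proves the first moment formula, and the second is proved in the same way. Moments determine a measure on $[0,1]$ by the Weierstrass approximation theorem.

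Finally, $H$ is the continuous distribution function of $\frac12(\zeta+\eta)$, so it maps that measure to $\lambda$. The images of $\zeta$ and $\eta$ therefore form a canonical pair. The variables $H(X_i),H(Y_j)$ are then almost surely distinct, and since $H$ is nondecreasing they give the same order as $X_i,Y_j$.
\end{proof}

\begin{rem}
In \cite{CE} the canonical pair is defined as the laws of the limiting positions of $a_i$ and $b_j$ in the labeled word $U_n^\prec$, scaled by $2n$. Under $\bQ_F$ the strong law identifies these limits as $\frac12(F+F^*)(X_i)=X_i$ and $Y_j$. So the two definitions agree, and the limiting positions are almost surely dense in $[0,1]$.
\end{rem}

\section{Identification of the Doob--Martin boundary}

For $F\in\cF$ and $v\in\bW_m$, put
\[
p(v,F):=\bQ_F\{U_m^\prec=v\},\qquad K(v,F):=\binom{2m}{m}\,p(v,F).
\]
Thus $p(v,F)$ is the probability that $m$ points drawn from $\mu$ and marked $a$, together with $m$ points drawn from $\nu$ and marked $b$, spell $v$ from left to right. The function $K(\cdot,F)$ is the harmonic function of the infinite bridge that corresponds to $\bQ_F$.

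\begin{lem}\label{L:limit}
If $N(y_k)\to\infty$ and $F_{y_k}\to F$, then $K(\cdot,y_k)\to K(\cdot,F)$.
\end{lem}

\begin{proof}
Fix $v\in\bW_m$ and let $\prec$ have law $\bQ_F$. For $n=N(y_k)\ge m$, label $y_k$ so that $a_1,\ldots,a_n$ appear in the order given by $\prec$, and likewise $b_1,\ldots,b_n$. This labeling is uniform, so the letters of $\bI_m$ spell $v$ with probability $p(v,y_k)$. Its ranks are the ranks $S_i^n,T_j^n$ of $\prec$, and almost surely
\[
D_{F_{y_k}}(S_i^n,T_j^n)\longrightarrow D_F(S_i,T_j)\ne0.
\]
By \eqref{E:finite} and \eqref{E:mixed}, almost surely the labeled word agrees with $\prec$ on $\bI_m$ for all large $k$. Hence $p(v,y_k)\to p(v,F)$. Now use \eqref{E:kernel}.
\end{proof}

Given words $y_k$ with $N(y_k)\to\infty$, let $\mu_k$ be the uniform distribution on the points $\ell/(2N(y_k))$ for which the $\ell$th letter of $y_k$ is $a$. Define $\nu_k$ likewise for $b$. Since $\frac12(\mu_k+\nu_k)\to\lambda$, any weak limit of $(\mu_k,\nu_k)$ is canonical.

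\begin{thm}[Choi--Evans]\label{T:boundary}
The map $F\mapsto K(\cdot,F)$ is a homeomorphism from $\cF$ onto the Doob--Martin boundary. The boundary points are exactly the extremal nonnegative harmonic functions with $h(\emptyset)=1$. If $N(y_k)\to\infty$ and $F$ corresponds to $(\mu,\nu)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $y_k$ converges to the boundary point $K(\cdot,F)$;
\item[(b)] $p(v,y_k)\to p(v,F)$ for every $v\in\bW$;
\item[(c)] $\mu_k\to\mu$ and $\nu_k\to\nu$ weakly.
\end{enumerate}
\end{thm}

\begin{proof}
By Section~\ref{S:background}, Lemma~\ref{L:dictionary} and Theorem~\ref{T:orders}, the map is a bijection from $\cF$ onto the extremal harmonic functions. If $F_k\to F$, the rules \eqref{E:same} and \eqref{E:mixed}, applied to $F_k$ and to $F$ with the same uniform variables, give orders that almost surely agree on each $\bI_m$ for large $k$. So the map is continuous and, by compactness, a homeomorphism onto its image.

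Every $F$ is the limit of $F_{U_n^\prec}$ for $\bQ_F$-almost every order, so by Lemma~\ref{L:limit} the image lies in the boundary. Conversely, let $(y_k)$ converge to a boundary point. By Lemma~\ref{L:limit}, that point is $K(\cdot,F)$ for every subsequential limit $F$ of $(F_{y_k})$. By compactness and injectivity there is exactly one such $F$. Hence the image is the whole boundary, and (a) holds if and only if $F_{y_k}\to F$.

The last condition is equivalent to (c), because the distribution functions of $\mu_k$ and $\nu_k$ are within $1/N(y_k)$ of $F_{y_k}$ and $F_{y_k}^*$. The equivalence of (a) and (b) is \eqref{E:kernel}.
\end{proof}

\begin{rem}
Proposition~\ref{P:curve} also gives the integral representation. Each nonnegative harmonic $h$ with $h(\emptyset)=1$ equals $\int K(\cdot,F)\,\rho(dF)$, where $\rho$ is the law of $\Phi$ for the corresponding order. The probability measure $\rho$ is unique, since $\Phi$ has law $\rho$ under any mixture $\int\bQ_F\,\rho(dF)$.
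\end{rem}

\section{Example: exponential variables}

Let $\zeta$ and $\eta$ be exponential distributions with rates $\alpha$ and $\beta$; this gives the Plackett--Luce chain of \cite[Section~8]{CE}. Here $S_i=1-e^{-\alpha X_i}$ and $T_j=1-e^{-\beta Y_j}$, so
\[
a_i\prec b_j\iff(1-S_i)^\beta>(1-T_j)^\alpha.
\]
The separating curve is $(1-s)^\beta=(1-t)^\alpha$, and $(F(x),F^*(x))$ is its intersection with the line $s+t=2x$. For $\alpha=\beta$ the curve is the diagonal, the canonical pair is $(\lambda,\lambda)$, and the bridge is the chain $(U_n)$ itself.

\end{document}
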